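# Getting Warmer: Optimal Search with Approximate Distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** A searcher walks through $\mathbb R^d$ looking for a hidden target. At each point she visits, she learns her distance to the target up to a factor $c>1$. Cabello and Giannopoulos bounded the best competitive ratio between roughly $(c/4)^{d-1}$, for $c\ge4$, and $(10c)^{d+1}$. We show that it equals $\big(\frac{c+1/c}{2}\big)^{d-1}$ up to factors polynomial in $d$ and independent of $c$. The lower bound applies to randomized searchers who know $c$. The upper bound is attained by a deterministic searcher who does not. She proceeds by elimination, using a sharp geometric lemma on well-separated balls.

## 1 Introduction

A rescuer following a radio beacon knows that someone is buried nearby. Signal strength tells her roughly how far away he is, but gives no direction. An engineer trying to match a rival's design is in a similar position. She knows that the rival's performance is attainable, and her shortfall indicates how much her own design must change.

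If such readings were exact, triangulation would locate the target. If they were arbitrary, search would be exhaustive. Cabello and Giannopoulos (2024) study the case in between, where readings are correct up to a factor $c$. They give a strategy that walks at most $(10c)^{d+1}$ times the distance to the target, even when $c$ is unknown. They also prove a lower bound of roughly $(c/4)^{d-1}$ when $c\geq4$.

These bounds leave three questions. Is the right power of $c$ equal to $d-1$, $d$ or $d+1$? What is the rate of exponential growth in the dimension? Is the growth exponential at all when the readings are accurate to, say, one percent?

We answer all three using an idea from Banchio and Malladi's (2025) model of *rediscovery*. When a target is known to exist, a poor observation removes a ball from the *search window*, the set of places where the target could still be. A good policy exhausts this window. Conversely, nature can keep giving unhelpful answers for as long as the removed balls fail to cover it. They use this reasoning to solve a stopping problem on an interval. We use it in $\mathbb R^d$, where the window can have a complicated shape and the searcher pays for movement.

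**Model and Results.** The searcher starts at the origin and pays the length of her path. We compare this cost with the straight-line distance to the target. The worst-case ratio is governed by
$$\beta=\frac12\Big(c+\frac1c\Big).$$

First, the optimal ratio is $\beta^{d-1}$, up to factors polynomial in $d$. In each fixed dimension it is therefore $\Theta(c^{d-1})$.

Second, the growth in $d$ is exponential for every fixed $c>1$. A polynomial ratio is possible exactly when $c-1=O(\sqrt{\log d/d})$.

Third, neither randomization nor knowledge of $c$ improves the ratio by more than a polynomial in $d$.

Finally, under an arbitrary norm the base of the exponential lies between $(c-1)/2$ and $(c+1)/2$.

**Related Literature.** The closest work is Cabello and Giannopoulos (2024), whose model we adopt. Competitive search goes back to Beck and Newman (1970) and Baeza-Yates, Culberson and Rawlins (1993), and we use the standard device of doubling a guess. Banerjee, Cohen-Addad, Gupta and Li (2022) study distance predictions on graphs. Angelopoulos (2023) studies predictions on lines and stars.

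Excluding balls around poor observations is classical in Lipschitz optimization (Piyavskii, 1972; Shubert, 1972; Munos, 2011). Removing a fixed share of the remaining hypotheses in each round is the principle behind the halving algorithm (Littlestone, 1988). It also underlies search by comparisons (Karbasi, Ioannidis and Massoulié, 2012). Sweeping a net and bounding the volume of a tube around a path are standard as well.

Our main technical step, Lemma 1, is related to well-separated pairs (Callahan and Kosaraju, 1995) and to ball separators in doubling spaces (Har-Peled and Mendel, 2006). Packing arguments of that kind lose a factor exponential in the dimension. Such a loss would change the answer here, and Lemma 1 avoids it.

## 2 Model

Fix $d\ge2$ and $c>1$. A target is hidden at $t\in\mathbb R^d\setminus\{0\}$. On visiting a point $p$, the searcher observes a *prediction* $f(p)$.

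**Assumption 1.** For every $p\in\mathbb R^d$,
$$|p-t|\le f(p)\le c\,|p-t|.$$

We call such an $f$ *admissible* for $t$. It need not be continuous. Throughout, $B(x,r)$ is a closed ball, $C$ denotes an absolute constant that may change from line to line, and
$$\beta=\frac{c^2+1}{2c},\qquad \theta=\frac{c^2-1}{c^2+1}.$$
We will use the relations $1-\theta^2=\beta^{-2}$, $\;c^2=\frac{1+\theta}{1-\theta}$ and $c\le2\beta$.

### 2.1 Strategies and Costs

A *strategy* assigns to each function $f:\mathbb R^d\to[0,\infty)$ a 1-Lipschitz path $\gamma_f:[0,\infty)\to\mathbb R^d$ starting at $0$. It may use only what has been observed: if $g=f$ on $\gamma_f([0,s])$, then $\gamma_g=\gamma_f$ on $[0,s]$. The *cost* is the first time at which the path reaches $t$. Computation is free.

A randomized strategy is a probability distribution over strategies, with the usual measurability requirements.

### 2.2 Objective

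The *competitive ratio* of a strategy is the supremum of $\text{cost}/|t|$ over all targets $t$ and all admissible $f$. For a randomized strategy we use the expected cost. Nature chooses $t$ and $f$ without seeing the searcher's coins.

## 3 A Nearly Optimal Search Policy

### 3.1 Probes and Sweeps

It helps to separate gathering information from walking. Suppose a point $\tau\in\mathbb R^n$ is hidden. A *probe* at $x\in\mathbb R^n$ returns a number $g(x)$ with
$$|x-\tau|\le g(x)\le c|x-\tau|. \tag{1}$$
The *search window* is the set of locations for $\tau$ that are consistent with all probes so far.

A searcher in $\mathbb R^d$ can simulate probes in dimension $n=d-1$. Put her base point at the origin and write $t=(\tau,t_d)$.

**Definition 1.** A *sweep at $x$ with radius $R$* walks from the base point to $(x,-R)$, along the segment to $(x,R)$, and back to the base point. Its *reading* $g(x)$ is the infimum of $f$ on that segment.

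A sweep has length at most $2|x|+4R$. If $|t|\le R$, the segment contains $(x,t_d)$, so the reading satisfies (1). Whether or not $|t|\le R$, a reading below $R/2$ identifies a visited point $p$ with $|p-t|\le f(p)<R/2$.

### 3.2 Main Result

**Theorem 1.** *Let $d\ge2$ and $c>1$.*

1. *Every randomized strategy has competitive ratio at least $\beta^{d-1}/(60d)$.*
2. *There is a deterministic strategy with competitive ratio at most $Cd^3(\log d)^2\,\beta^{d-1}$. It can be chosen not to depend on $c$.*

We now describe the policy for known $c$. It represents the search window by a finite set of candidates. Given $n\ge1$ and $R>0$, set
$$\lambda=\Big(1+\frac1n\Big)\beta,\qquad r_0=\frac R{5c},\qquad \delta=\frac{r_0}n,$$
$$J=\lceil n\log_2(10n)\rceil,\qquad q=\frac{1}{32(J+1)\lambda^n}.$$
When the current set of candidates is $N$, call a ball *heavy* if it contains at least $q|N|$ of them.

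**Definition 2.** The *elimination routine with radius $R$ and factor $c$* starts with a maximal $\delta$-separated set $N\subset B(0,R)\subset\mathbb R^n$. While $N$ is nonempty, it performs one of the following rounds.

* **Inspection.** If some ball $B(x,r_0)$ is heavy, probe $x$. If $g(x)<R/2$, stop with *success*. Otherwise delete the candidates in that ball.
* **Comparison.** If no such ball is heavy, choose $r\ge r_0$ and heavy balls $B(m_+,r)$ and $B(m_-,r)$ with $|m_+-m_-|>2\lambda r$. Probe the two points
$$x_\pm=\frac{m_++m_-}2\pm\theta\,\frac{m_+-m_-}2. \tag{2}$$
If $g(x_+)\le g(x_-)$, delete the candidates in $B(m_-,r)$. Otherwise delete those in $B(m_+,r)$.

If $N$ becomes empty, the routine stops with *failure*.

The existence of the two balls in a comparison round is the main difficulty. It is established by Lemma 1 in Section 5.

**Proposition 1.** *The elimination routine is well defined. Whatever answers it receives, it makes at most $Cn^2\log^2(2n)\,\beta^n$ probes, all in $B(0,(n+1)R)$. If $|\tau|\le R$ and the answers satisfy (1), it succeeds.*

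The searcher runs this routine with $n=d-1$, using sweeps as probes. She starts with $R=f(0)/c$ and doubles $R$ after each failure. After each success she moves her base to a point within $R/2$ of the target and halves $R$. The modification for unknown $c$ is in Appendix A, along with all other deferred proofs.

### 3.3 Discussion

Only one step of the policy is specific to Euclidean distance, namely the choice of the points (2). Changing that step gives a result for every norm.

**Theorem 2.** *Measure distances and path lengths in an arbitrary norm on $\mathbb R^d$, and let $c$ be known. The optimal competitive ratio, deterministic or randomized, lies between*
$$\frac1{60d}\Big(\frac{c-1}2\Big)^{d-1}\qquad\text{and}\qquad Cd^3(\log d)^2\Big(\frac{c+1}2\Big)^{d-1}.$$

The routine also applies when the searcher pays per observation, as in rediscovery. Suppose she knows the minimum value $F^*$ of a possibly nonconvex function $F$ on $\mathbb R^d$. She also knows constants $0<\mu<L$ such that, for some $x^*\in B(0,1)$,
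$$\mu|x-x^*|^2\le F(x)-F^*\le L|x-x^*|^2\qquad\text{for all }x.$$

**Proposition 2.** *Let $b=(L+\mu)/(2\sqrt{L\mu})$ and $0<\varepsilon\le1/4$. A point within $\varepsilon$ of $x^*$ can be found with $Cd^2(\log d)^2\,b^d\log(1/\varepsilon)$ evaluations of $F$. No randomized method using at most $b^d/8$ evaluations succeeds with probability $1/2$ on every such $F$.*

## 4 Analysis of the Round Case

We first consider a searcher who knows only that the target lies in the unit ball. This case shows where $\beta$ comes from. Its two claims are also used in the general proof.

### 4.1 Uninformative Predictions

A prediction can rule out a location for being too close or for being too far. A high prediction removes a large ball around the searcher. A low prediction removes the far side of the window. Nature balances these two effects by announcing
$$f_0(p)=\sqrt{(1+\theta)(1+|p|^2)}.$$

**Claim 1.** *Let $|t|\le1$. If $t\notin B(\theta p,1/\beta)\cup B(-\theta p,1/\beta)$, then $|p-t|\le f_0(p)\le c|p-t|$.*

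*Proof.* The desired inequalities are equivalent to
$$(1-\theta)(1+|p|^2)\le|p-t|^2\le(1+\theta)(1+|p|^2).$$
For every real $k$,
$$|t-kp|^2=(1-k)|t|^2+k|t-p|^2-k(1-k)|p|^2 .$$
If the left inequality fails, take $k=\theta$ to get
$$|t-\theta p|^2\le(1-\theta)+\theta(1-\theta)=\beta^{-2}.$$
If the right inequality fails, take $k=-\theta$ to get
$$|t+\theta p|^2\le(1+\theta)-\theta(1+\theta)=\beta^{-2}.\qquad\square$$

Thus nature can limit each observation to removing two balls of radius $1/\beta$ from the window.

### 4.2 Informative Comparisons

The searcher can force a removal by comparing two predictions. The regions involved are the classical balls of Apollonius.

**Claim 2.** *Let $m_+\ne m_-$, let $x_\pm$ be given by (2), and put $\rho=|m_+-m_-|/(2\beta)$. If $|\tau-m_-|<\rho$ and (1) holds, then $g(x_+)>g(x_-)$. The same is true with the signs exchanged.*

*Proof.* Translate so that $m_\pm=\pm m$. Then $x_\pm=\pm\theta m$ and $\rho=|m|/\beta$. Since $(1+c^2)\theta=c^2-1$,
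$$|\tau-x_+|^2-c^2|\tau-x_-|^2=-(c^2-1)\big(|\tau|^2+2\langle \tau,m\rangle+\theta^2|m|^2\big)=(c^2-1)\big(\rho^2-|\tau+m|^2\big).$$
This is positive, so $g(x_+)\ge|\tau-x_+|>c|\tau-x_-|\ge g(x_-)$. $\square$

For example, take $x_\pm=\pm e$ with $e$ a unit vector. Whatever the answers, the searcher removes one of the two caps $\{y\in B(0,1):\pm\langle y,e\rangle>\theta\}$. The base of each cap has radius $1/\beta$, the same radius as in Claim 1.

After a few rounds, however, the window is no longer round. We must show that no other shape is substantially better for nature.

## 5 Proof of the General Result

The upper bound rests on the following statement, which holds in every norm.

**Lemma 1.** *Let $N$ be a nonempty finite subset of $B(0,R)$ in an $n$-dimensional normed space. Let $\lambda>1$ and $r_0>0$, and let $J\ge0$ be an integer with $(1+1/n)^Jr_0\ge R/(\lambda-1)$. Call a ball heavy if it contains at least $q|N|$ points of $N$, where*
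$$q=\frac1{32(J+1)\lambda^n}.$$
*Then at least one of the following holds.*

1. *Some ball of radius $r_0$ is heavy.*
2. *For some $r\ge r_0$, two heavy balls of radius $r$ have centers more than $2\lambda r$ apart.*

The idea is to pick a random candidate and a random direction, and to grow a ball in that direction while keeping the candidate on its boundary. If the first alternative fails, the ball starts out light. It almost always becomes heavy by the time its radius is $R/(\lambda-1)$. Hence there is a narrow range of radii in which it becomes heavy with appreciable probability.

Any one center can account for only a fraction $q$ of the candidates in this way. So the centers of heavy balls of that radius fill a large volume. By the isodiametric inequality, two of them are far apart.

Lemma 1 and Claim 2 let the searcher delete a fraction $q$ of her candidates in every round. This yields Proposition 1. Sweeps lower the dimension by one, which accounts for the exponent $d-1$.

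For the lower bound, nature announces $f_0$ whenever it is allowed to. Define
$$f_t(p)=\min\big\{c|p-t|,\ \max\{|p-t|,\,f_0(p)\}\big\}.$$
This function is admissible for $t$.

**Lemma 2.** *Let $\beta^{d-1}\ge50d$, and let $t$ be uniform in the unit ball. Against $f_t$, every deterministic strategy has cost at least $\beta^{d-1}/(50d)$ with probability at least $5/6$.*

By Claim 1, a searcher who has seen only $f_0$ has removed at most two tubes of radius $1/\beta$. If her path is short, these tubes cover little of the window. This is the counterpart of the measure count by which Banchio and Malladi show that their search window remains nonempty.

## 6 Conclusion

With distances known up to a factor $c$, each additional dimension multiplies the optimal cost of search by about $(c+1/c)/2$. At this level of precision a round window is the hardest one, and an adaptive searcher can handle every other shape equally well.

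Two questions remain. We have not determined the polynomial factor in $d$, or the exact base for norms other than the Euclidean one. We have also ignored the cost of finding heavy balls. It would be useful to know whether a policy that is cheap to compute attains the same ratio.

## Appendix A: Proofs

We use two standard facts about an $n$-dimensional normed space. Write $V(r)$ for the volume of a ball of radius $r$.

* A maximal $\delta$-separated subset of $B(0,R)$ has at most $(1+2R/\delta)^n$ points, and every point of the ball is within $\delta$ of one of them.
* A compact set $H$ of diameter at most $2s$ has volume at most $V(s)$. To see this, recall the Brunn–Minkowski inequality (Gardner, 2002): $\operatorname{vol}(A+B)^{1/n}\ge\operatorname{vol}(A)^{1/n}+\operatorname{vol}(B)^{1/n}$ for nonempty compact sets. It gives $2^n\operatorname{vol}(H)\le\operatorname{vol}(H-H)\le V(2s)$.

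### Proof of Lemma 1

Suppose that both alternatives fail. Call a ball *light* if it is not heavy.

Let $H(r)$ be the set of centers of heavy balls of radius $r$. It is a finite union of intersections of closed balls, so it is compact. For $r\ge r_0$ its diameter is at most $2\lambda r$, and therefore
$$\operatorname{vol}H(r)\le\lambda^nV(r). \tag{3}$$

For a point $m$, define
$$Z(m)=\{z\in N: B(m,|z-m|)\text{ is light}\}.$$
If $Z(m)$ is nonempty, it lies inside the light ball determined by its member farthest from $m$. So in every case
$$|Z(m)|<q|N|. \tag{4}$$

Choose $z$ uniformly from $N$. Independently, let $u=w/|w|$, where $w$ is uniform in the unit ball. The balls $B(z+ru,r)$ increase with $r$, by the triangle inequality. Define
$$a(r)=\Pr\big[B(z+ru,r)\text{ is light}\big].$$
The function $a$ is nonincreasing. Since the first alternative fails, $a(r_0)=1$.

*Step 1: $a$ decreases slowly.* Fix $r\ge r_0$ and put $r'=(1+1/n)r$. Let $A$ be the event that $B(z+ru,r)$ is light and $B(z+r'u,r')$ is heavy. Its probability is $a(r)-a(r')$.

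For each $z\in N$, let
$$M_z=\{z+su:\ (z,u)\in A,\ \ (1-1/n)r\le s\le r\}.$$
By polar integration,
$$\frac1{|N|}\sum_{z\in N}\operatorname{vol}(M_z)=\big(a(r)-a(r')\big)\Big(1-\big(1-\tfrac1n\big)^n\Big)V(r). \tag{5}$$

Take $m=z+su\in M_z$. The ball $B(m,s)$ is contained in $B(z+ru,r)$, so it is light. Hence $z\in Z(m)$.

The ball $B(m,2r'-s)$ contains $B(z+r'u,r')$, so it is heavy. Since $2r'-s\le(1+3/n)r$, we have $m\in H((1+3/n)r)$.

Thus all the sets $M_z$ lie in $H((1+3/n)r)$. By (4), each point belongs to fewer than $q|N|$ of them. Using (3), the left side of (5) is at most
$$q\lambda^n(1+3/n)^nV(r)\le e^3q\lambda^nV(r).$$
Since $1-(1-1/n)^n\ge1-1/e$, we obtain
$$a(r)-a(r')\le\frac{e^3}{1-1/e}\,q\lambda^n\le32q\lambda^n. \tag{6}$$

*Step 2: $a$ is eventually small.* Let $r\ge R/(\lambda-1)$. For each $z\in N$, let $M'_z$ consist of the points $z+su$ for which $0\le s\le r$ and $B(z+ru,r)$ is light. The average volume of these sets is $a(r)V(r)$.

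All of them lie in $B(0,R+r)\subseteq B(0,\lambda r)$. As in Step 1, $m\in M_z'$ implies $z\in Z(m)$. By (4), $a(r)V(r)\le qV(\lambda r)$, that is,
$$a(r)\le q\lambda^n. \tag{7}$$

Apply (6) at the radii $(1+1/n)^jr_0$ for $0\le j<J$, and apply (7) at $(1+1/n)^Jr_0$. This gives
$$1=a(r_0)\le(32J+1)\,q\lambda^n<1,$$
a contradiction. $\square$

### Proof of Proposition 1

*The routine is well defined.* We have $\lambda-1\ge\beta/n$ and $c\le2\beta$. Hence
$$\frac{R}{(\lambda-1)r_0}\le\frac{5cn}{\beta}\le10n\le2^{J/n}\le\Big(1+\frac1n\Big)^J.$$
Lemma 1 therefore applies to the current candidate set in every round.

*Location of the probes.* Every heavy ball meets $B(0,R)$. An inspection thus probes within $R+r_0\le 2R$ of the origin.

In a comparison, $2\lambda r<|m_+-m_-|\le2R+2r$, so $r<R/(\lambda-1)\le nR$. Both centers lie in $B(0,(n+1)R)$. So do $x_+$ and $x_-$, which are on the segment between them.

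*Number of probes.* The initial set $N_0$ has at most $(1+10nc)^n\le(11nc)^n$ points. Hence
$$q|N_0|\le(11nc/\beta)^n\le(22n)^n.$$
Each round that does not end in success deletes at least a fraction $q$ of the candidates, and at least one candidate. After at most $n\log(22n)/q+1$ rounds, fewer than $1/q$ candidates remain. Fewer than $1/q$ further rounds then suffice.

Each round uses at most two probes, and $1/q\le32e(J+1)\beta^n$. This proves the stated bound.

*Success.* Suppose that $|\tau|\le R$ and that (1) holds. Fix $z^*\in N_0$ with $|z^*-\tau|\le\delta$. We show that $z^*$ is never deleted.

If an inspected ball $B(x,r_0)$ contains $z^*$, then
$$g(x)\le c(r_0+\delta)\le2R/5<R/2,$$
and the routine succeeds.

Now consider a comparison with $z^*\in B(m_-,r)$. Since $\delta\le r/n$,
$$|\tau-m_-|\le\Big(1+\frac1n\Big)r<\frac{|m_+-m_-|}{2\beta}.$$
Claim 2 gives $g(x_+)>g(x_-)$. The routine therefore deletes from $B(m_+,r)$, which is disjoint from $B(m_-,r)$. The case $z^*\in B(m_+,r)$ is symmetric.

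The candidate set never becomes empty, and the number of rounds is bounded. So the routine succeeds. $\square$

### Proof of Lemma 2

Put $T=\beta^{d-1}/(50d)\ge1$. Let $\gamma$ be the path that the strategy follows against $f_0$. It does not depend on $t$.

By Claim 1, $f_t=f_0$ on $\gamma([0,T])$ unless $t$ lies in
$$U=\bigcup_{0\le s\le T}\Big(B\big(\theta\gamma(s),1/\beta\big)\cup B\big(-\theta\gamma(s),1/\beta\big)\Big).$$

Sample $\gamma$ at the multiples of $1/(d\beta)$ in $[0,T]$. This shows that $U$ is covered by at most $2(d\beta T+1)\le3d\beta T$ balls of radius $(1+1/d)/\beta$. Each has at most $e\beta^{-d}$ times the volume of the unit ball. Therefore
$$\Pr[t\in U]\le3e\,dT\beta^{1-d}=\frac{3e}{50}<\frac16 .$$

If $t\notin U$, the searcher follows $\gamma$ up to time $T$ and observes only positive predictions. Since $f_t(t)=0$, she has not reached $t$. $\square$

### Proof of Theorem 1

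**Lower bound.** Every competitive ratio is at least $1$, so we may assume $\beta^{d-1}\ge50d$. Average Lemma 2 over the searcher's coins. Some $t$ with $0<|t|\le1$ then has expected cost at least
$$\frac56\cdot\frac{\beta^{d-1}}{50d}=\frac{\beta^{d-1}}{60d}.$$

**Upper bound for known $c$.** Put $n=d-1$ and $D=|t|$. By Proposition 1 and Definition 1, there is $P=Cd^3(\log d)^2$ such that a run of the routine with radius $R$ costs at most $PR\beta^n$. This includes the move to the new base point after a success.

The first radius $f(0)/c$ is at most $D$, and any run from the origin with $R\ge D$ succeeds. So the first success occurs at a radius below $2D$. The radii used up to that point sum to at most $4D$.

From then on the target is always within the current radius of the base point, so every run succeeds. These later radii sum to at most $2D$. The base points converge to $t$, and the path reaches $t$ at cost at most $6P\beta^nD$.

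**Upper bound for unknown $c$.** For $s>0$, let $c(s)>1$ be the factor whose value of $\beta$ satisfies $\beta^n=2^s$. Below, $\beta$ always refers to the true factor $c$. If $2^s\ge\beta^n$, then $c(s)\ge c$.

The searcher works in phases. At the start of a phase she is at a point $p$ and knows a number $G$ with $|p-t|\le G$. Initially $p=0$ and $G=f(0)$.

A phase ends when a completed sweep has a reading below $G/2$. She then moves to a visited point whose prediction is below $G/2$, calls it $p$, and halves $G$. Within a phase, she performs the following two steps for $j=1,2,\dots$.

(a) She runs the elimination routine from $p$, with radius $G$ and factor $c(j)$.

(b) If $|p|\le2G$, she walks to the origin. For each $i=5,6,\dots$, put
$$R_i=2^{-i}G,\qquad c_i=c(j+3i/2),\qquad \varepsilon_i=\frac{G}{3c_i}.$$
She sweeps from the origin, with radius $R_i$, at every point of an $\varepsilon_i$-net of $B(0,R_i)\subset\mathbb R^n$. Afterwards she returns to $p$.

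*Cost of one iteration.* Step (a) costs at most $P2^jG$.

In step (b), the $i$-th net can be a single point if $R_i\le\varepsilon_i$. Otherwise it needs at most
$$\Big(\frac{3R_i}{\varepsilon_i}\Big)^n=(9c_i2^{-i})^n\le(18\cdot2^{-i})^n\,2^{j+3i/2}\le18\cdot2^{j+i/2}$$
points. The last inequality uses $18\cdot2^{-i}<1$.

Each of these sweeps costs at most $6R_i$. Summing over $i$, step (b) costs at most $C2^jG$. It has infinitely many pieces, but their lengths are summable and they shrink to the origin, so it defines a valid path.

Consequently, a phase that ends during iteration $j$ costs at most $CP2^jG$.

*Length of a phase.* Step (a) succeeds once $2^j\ge\beta^n$. Thus every phase costs at most
$$CP\,G\beta^n. \tag{8}$$

Suppose in addition that $G\ge32D$. Then $|p|\le D+G\le2G$, so step (b) is performed. Choose $i\ge5$ with $R_i/2<D\le R_i$.

Once $2^{j+3i/2}\ge\beta^n$, we have $c_i\ge c$. Some sweep in the $i$-th net then has reading at most $c\varepsilon_i\le G/3$, and the phase ends. Since $2^{-i}<2D/G$, such a phase costs at most
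$$CP\,G\max\{1,\,2^{-3i/2}\beta^n\}\le CP\Big(G+D\beta^n\sqrt{D/G}\Big). \tag{9}$$

*Total cost.* The values of $G$ are $2^{-k}f(0)$ for $k\ge0$. Sum (9) over the phases with $G\ge32D$, and sum (8) over the others. All the series are geometric, so the total is at most
$$CP\big(f(0)+D\beta^n\big).$$
Finally, $f(0)\le cD\le2\beta^nD$. The base points converge to $t$, which is therefore reached at cost at most $CP\beta^nD$. $\square$

### Proof of Theorem 2

*Upper bound.* Replace $\beta$ by $b=(c+1)/2$ throughout the elimination routine, and replace (2) by $x_\pm=m_\pm$.

Put $\rho=|m_+-m_-|/(2b)$. If $|\tau-m_-|<\rho$, then
$$|\tau-m_+|>2b\rho-\rho=c\rho>c|\tau-m_-|.$$
So the conclusion of Claim 2 still holds. Lemma 1 holds in every norm, and $c\le2b$. The proof of Proposition 1 is therefore unchanged.

To define sweeps, fix a unit vector $e$. Run the routine in the quotient space $\mathbb R^d/\mathbb Re$ with the quotient norm, and let $\tau$ be the image of $t$. Lift a probe $x$ to a vector $\hat x$ of the same norm, and sweep the segment
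$$\{\hat x+se:\ |s|\le2(|x|+R)\}.$$

A point $\hat x+se$ of the full line that is closest to $t$ satisfies $|s|\le2|\hat x-t|$. If $|t|\le R$, it lies on this segment, so the reading satisfies (1). The sweep costs at most $C(|x|+R)$. The argument for known $c$ in Theorem 1 now applies.

*Lower bound.* Put $b'=(c-1)/2$. We may assume $(b')^{d-1}\ge50d$. Let $t$ be uniform in the unit ball, and define $f_t$ as before but from $f_0(p)=1+|p|$.

We always have $f_0(p)\ge|p-t|$. If $f_0(p)>c|p-t|$, then
$$c|p-t|<1+|p|\le2+|p-t|,$$
so $t\in B(p,1/b')$. The proof of Lemma 2 applies with $b'$ in place of $\beta$ and a single tube in place of two. The lower bound follows as in Theorem 1. $\square$

### Proof of Proposition 2

The function $f=\sqrt{(F-F^*)/\mu}$ is admissible for $x^*$ with $c=\sqrt{L/\mu}$. For this factor, $\beta=b$.

For the upper bound, run the elimination routine with $n=d$ and $R=1$, using evaluations of $f$ as probes. After each success, recenter and halve the radius. By Proposition 1, $\lceil\log_2(1/\varepsilon)\rceil$ runs suffice, and each uses at most $Cd^2(\log d)^2b^d$ evaluations.

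For the lower bound, fix the method's coins. Let $x^*=t$ be uniform in the unit ball, and let $F=F^*+\mu f_t^2$. Consider the first $\lfloor b^d/8\rfloor$ queries that the method makes when its answers come from $F^*+\mu f_0^2$.

By Claim 1, the true answer differs at one of these queries with probability at most $2b^{-d}\cdot b^d/8=1/4$. Otherwise the method's output is a fixed point that does not depend on $t$. That point is within $1/4$ of $t$ with probability at most $4^{-d}$.

The success probability is thus at most $1/4+4^{-d}<1/2$. Averaging over the coins completes the proof. $\square$
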